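\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{R}^2_+}
\newcommand{\cHP}{\overline{\mathbb{R}^2_+}}

\begin{document}

\title{A short proof of well-posedness for $\alpha$-SQG equations in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jeong, Kim and Yao that the $\alpha$-SQG equations in the half-plane, $0<\alpha\le 1/2$, are locally well-posed in weighted anisotropic H\"older spaces. The solution is obtained by a contraction in the supremum norm, and the blow-up criterion comes out in a sharper form. We also recover both of their nonexistence theorems with one test function: for $0<\alpha\le1$, a solution with H\"older exponent above $\max\{1/2,1-\alpha\}$ must vanish on the boundary.
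\end{abstract}

\section{Introduction}

\subsection{Generalized SQG equations}

This note is about the initial value problem for
\begin{equation}\label{eq:SQG}\tag{$\alpha$-SQG}
\rd_t\theta+u\cdot\nabla\theta=0,\qquad u=u[\theta],
\end{equation}
in $\HP=\{x\in\R^2: x_1>0\}$, with $0<\alpha\le1$. Up to a constant factor, $u[g]$ is $-\nabla^\perp(-\Delta)^{-1+\alpha/2}g$ for the Dirichlet Laplacian. Explicitly,
\begin{equation}\label{eq:BS}
u[g]:=K*\bar g,\qquad K(z):=\frac{z^\perp}{|z|^{2+\alpha}},\qquad z^\perp:=(-z_2,z_1),
\end{equation}
where $\bar g$ is the extension of $g$ to $\R^2$ that is odd in $x_1$. For the SQG equation, $\alpha=1$, the convolution is a principal value.

If $\theta$ is nonzero on the boundary, then $\bar\theta$ has a jump, and $\rd_1u_2$ grows like $x_1^{-\alpha}$ however smooth $\theta$ is. Local well-posedness is known in the following settings.
\begin{itemize}
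\item Solutions vanishing on the boundary: for the SQG equation, see \cite{CN} for bounded domains and \cite{JKM} for the half-plane.
\item Patch solutions: for small $\alpha$, patches touching the boundary exist locally in time and can become singular \cite{KYZ,KRYZ,GP}.
\item Continuous solutions with nonzero boundary values: for $\alpha\le1/2$, Jeong, Kim and Yao \cite{JKY} and Zlato\v{s} \cite{Z} independently proved well-posedness in spaces where only the normal derivative may be unbounded. Both papers show that this range of $\alpha$ is sharp, and \cite{Z} constructs finite-time singularities throughout it.
\end{itemize}
Our purpose is to simplify the proofs in the third setting.

\subsection{Main results}

For $0<\beta\le1$, the space $X^\beta$ of \cite{JKY} consists of the functions on $\cHP$ with
\[
\nrm{f}_{X^\beta}:=\nrm{f}_{C^\beta}+\nrm{x_1^{1-\beta}\rd_1f}_{L^\infty}+\nrm{\rd_2f}_{L^\infty}<\infty .
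\]
Here $C^\beta=C^{0,\beta}(\cHP)$ and the derivatives are weak ones, so $f$ is locally Lipschitz in $\HP$. The subscript in $X^\beta_c$ indicates compact support. For functions of time, the support is understood to stay bounded on compact time intervals. A \emph{solution} on $[0,T]$ with datum $\theta_0$ is a continuous function on $[0,T]\times\cHP$ such that
\begin{equation}\label{eq:weak}
\int\theta(t)\phi\ud x-\int\theta_0\phi\ud x=\int_0^t\!\!\int\theta\,u[\theta]\cdot\nabla\phi\ud x\ud s
\qquad\text{for all }t\in[0,T],\ \phi\in C^\infty_c(\HP).
\end{equation}
Continuity is no restriction in the classes below. After a change on a null set of times, a distributional solution is weakly continuous in $t$, and a uniform H\"older bound in $x$ then makes it continuous.

The first result is the well-posedness theorem \cite[Theorem 1]{JKY}, with a stronger blow-up criterion.

\begin{maintheorem}\label{thm:A}
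Let $0<\alpha\le\frac12$, $\alpha\le\beta\le1-\alpha$ and $0\not\equiv\theta_0\in X^\beta_c$. There is $c>0$, depending only on $\alpha$ and the area $|\supp\theta_0|$, such that for $T:=c/\nrm{\theta_0}_{X^\alpha}$ the problem \eqref{eq:SQG} has a solution
\[
\theta\in \mathrm{Lip}([0,T];L^\infty)\cap L^\infty([0,T];X^\beta_c)\cap C([0,T];C^{\beta'})\qquad\text{for all }0<\beta'<\beta .
\]
Solutions in $L^\infty_tX^\alpha_c$ are uniquely determined by their data. If the maximal time $T^*$ of existence in $X^\beta_c$ is finite, then
\begin{equation}\label{eq:BKM}
\int_0^t\nrm{\rd_2\theta(s)}_{L^\infty}\ud s\ge c\log\frac{T}{T^*-t}\qquad\text{for all }0\le t<T^*.
\end{equation}
In particular $\limsup_{t\to T^*}(T^*-t)^\eta\nrm{\rd_2\theta(t)}_{L^\infty}$ is at least $c$ for $\eta=1$, and is infinite for every $\eta<1$.
\end{maintheorem}

\begin{remark}[The blow-up rate]
In \cite{JKY} the criterion is written as $\lim_{t\to T^*}\nrm{\rd_2\theta(t)}_{L^\infty}\gtrsim(T^*-t)^{-\eta}$ for $0<\eta<1$. We read this in the sense in which it is proved there, namely that $(T^*-t)^\eta\nrm{\rd_2\theta(t)}_{L^\infty}$ is unbounded. Neither that proof nor ours gives such a rate at every individual time.
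\end{remark}

The second result shows that the regularity in Theorem \ref{thm:A} cannot be improved.

\begin{maintheorem}\label{thm:B}
Let $0<\alpha\le1$, $\max\{\frac12,1-\alpha\}<\gamma\le1$ and $\delta>0$. Every solution $\theta\in L^\infty([0,\delta];C^\gamma\cap L^1)$ of \eqref{eq:SQG} vanishes on $[0,\delta]\times\rd\HP$. Hence there is no such solution unless $\theta_0\equiv0$ on the boundary.
\end{maintheorem}

For $\alpha\le\frac12$ this gives the instantaneous loss of $C^\gamma$ regularity, $\gamma>1-\alpha$, of \cite[Theorem 2]{JKY}. For $\gamma=\alpha>\frac12$ it gives the nonexistence result \cite[Theorem 3]{JKY}. (Some decay is needed to define \eqref{eq:BS}; integrability replaces the compact support used throughout \cite{JKY}.) Theorem \ref{thm:B} does not need smooth data, and it also covers the supercritical exponents $\frac12<\gamma<\alpha$.

Let us compare the proofs with the earlier ones. The mechanism behind Theorem \ref{thm:A} is due to \cite{JKY,Z}: the decay $\rd_2u_1=O(x_1^{1-\alpha})$ compensates for the growth $\rd_1u_2=O(x_1^{-\alpha})$. Bounds of the form \eqref{eq:good}--\eqref{eq:bad} below appear in both papers, and the system \eqref{eq:pq} is the one in \cite{JKY}. The simplifications are these.
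\begin{itemize}
\item We use the classical $C^{1-\alpha}$ estimate for the velocity of a \emph{bounded} function (cf.\ \cite[Lemma 3.1]{KRYZ}) on the difference of two solutions as well as on $\rd_2\theta$. It gives existence, uniqueness and stability directly in $L^\infty$. This removes the weighted $L^2$ inequality and the compactness step of \cite{JKY}, and the stretched coordinates and regularized kernels of \cite{Z}.
\item The only derivative not covered by that estimate is $\rd_1u_2$. For it we cut the kernel off once, at the distance to the boundary, as in standard interior estimates for potentials. In \cite{JKY} a boundary integral is extracted and the remainder is estimated region by region, while \cite{Z} has a separate difference quotient argument for each of the four derivatives. The cutoff also shows that $u$ is $C^1$ in the open half-plane, so textbook ODE theory applies to its flow.
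\item Theorem \ref{thm:B} rests on the boundary shear identified in \cite{JKY,Z}, but it uses no particle trajectories or log-Lipschitz estimates. We test the equation in a thin strip and count powers of a mollification scale, in the spirit of Constantin, E and Titi \cite{CET}.
\end{itemize}

\subsection{Outline of the paper}

Section \ref{sec:vel} contains two lemmas on the velocity. Theorem \ref{thm:A} needs only the first and is proved in Section \ref{sec:lwp}. Theorem \ref{thm:B} is deduced in Section \ref{sec:ill} from the second, whose proof is in Section \ref{sec:shear}. No result of \cite{JKY} or \cite{Z} is used.

\section{Estimates on the velocity}\label{sec:vel}

Fix a smooth radial function $0\le\chi\le1$, supported in $B(0;1)$ and equal to $1$ on $B(0;\frac12)$. For $r>0$, split $K$ into a near part $N_r:=\chi(\cdot/r)K$ and a smooth far part $F_r:=K-N_r$. Since $K$ is homogeneous of degree $-1-\alpha$,
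\begin{equation}\label{eq:scale}
\int|z|^\mu|N_r(z)|\ud z\le Cr^{1+\mu-\alpha},\qquad \int|z|^\mu|\nabla F_r(z)|\ud z\le Cr^{\mu-\alpha}\qquad(\alpha-1<\mu<\alpha).
\end{equation}
The field $u[g]$ is divergence free, because $K=-\alpha^{-1}\nabla^\perp|z|^{-\alpha}$. The first components of $K$ and $F_r$ are even in $z_1$, so those of $K*\bar g$ and $F_r*\bar g$ are odd in $x_1$.

\subsection{Key lemma}

We work with the bounded weight $w(x):=x_1/(1+x_1)$, suggested in \cite{JKY}, and the norm
\[
\nrm{f}_\beta:=\max\big\{\nrm{f}_{L^\infty},\ \nrm{w^{1-\beta}\rd_1f}_{L^\infty},\ \nrm{\rd_2f}_{L^\infty}\big\}\le\nrm{f}_{X^\beta}.
\]
If $f$ vanishes for $|x|>R$, integration in the two coordinate directions gives $\nrm{f}_{X^\beta}\le C_{\beta,R}\nrm{f}_\beta$. Each of the three terms in $\nrm{f}_\beta$ is lower semicontinuous under uniform convergence.

\begin{lemma}\label{lem:key}
Let $0<\alpha<1$, let $g\in L^\infty(\HP)$ satisfy $|\{g\ne0\}|\le m$, and set $u=u[g]$. Then, with $C=C(\alpha,m)$,
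\begin{equation}\label{eq:basic}
w^{\alpha-1}|u_1|+|u_2|\le C\nrm{g}_{L^\infty}.
\end{equation}
If moreover $\nrm{g}_\alpha<\infty$, then $u\in C^1(\HP)$ and
\begin{align}
w^{\alpha-1}|\rd_2u_1|+|\rd_2u_2|+|\rd_1u_1|+x_1^{-1}|u_1|&\le C\nrm{\rd_2g}_{L^\infty},\label{eq:good}\\
w^{\alpha}|\rd_1u_2|&\le C\nrm{g}_\alpha.\label{eq:bad}
\end{align}
\end{lemma}

\begin{proof}
Since $K$ is integrable on the unit disc and $|K|\le1$ outside it, $|u|\le C\nrm{g}_{L^\infty}$. By oddness of $u_1$ and scaling,
\[
2|u_1(x)|=|u_1(x)-u_1(-x_1,x_2)|\le(2x_1)^{1-\alpha}\nrm{g}_{L^\infty}\int_{\R^2}|K(z+e_1)-K(z)|\ud z .
\]
The integrand is $O(|z|^{-2-\alpha})$ at infinity, so the integral is finite. As $\min\{x_1,1\}\le2w$, this proves \eqref{eq:basic}.

Now let $\nrm{g}_\alpha<\infty$. In the region $\{x_1>r\}$ we have
\begin{equation}\label{eq:grad}
\rd_ju=N_r*\rd_jg+(\rd_jF_r)*\bar g,\qquad j=1,2.
\end{equation}
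Locally, both terms are convolutions of an integrable function with a bounded one, so $u\in C^1(\HP)$. Given $x$, take $r=w(x)/2$. Since $w$ is $1$-Lipschitz, on $B(x;r)$ we have $w\ge r$ and therefore $|\rd_jg|\le r^{-1}\nrm{g}_\alpha$. By \eqref{eq:scale} with $\mu=0$, both terms in \eqref{eq:grad} are at most $Cr^{-\alpha}\nrm{g}_\alpha$ at $x$. This proves \eqref{eq:bad}.

Finally, $\rd_2$ commutes with the odd extension, so $\rd_2u=u[\rd_2g]$. Since $\rd_2g=0$ a.e.\ on $\{g=0\}$, we may apply \eqref{eq:basic} to $\rd_2g$, which bounds the first two terms in \eqref{eq:good}. The other two follow from $\rd_1u_1=-\rd_2u_2$ and the fact that $u_1\to0$ as $x_1\to0$.
\end{proof}

The weight in \eqref{eq:basic} is the reciprocal of the one in $\nrm{\cdot}_\alpha$. Hence
\begin{equation}\label{eq:bilinear}
\nrm{u[g]\cdot\nabla f}_{L^\infty}\le C\nrm{g}_{L^\infty}\nrm{f}_\alpha .
\end{equation}

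\subsection{The shear near the boundary}

The next lemma is needed only for Theorem \ref{thm:B}. Put $c_\alpha:=2\int_\R(1+s^2)^{-1-\alpha/2}\ud s$.

\begin{lemma}\label{lem:shear}
Let $0<\mu<\alpha\le1$, $g\in C^\mu\cap L^1$ and $0<r<\frac12$. Set $u=u[g]$ and $v=F_r*\bar g$. In the strip $\{r<x_1<2r\}$,
\[
|u_1|+|u_2-v_2|\le Cr^{1+\mu-\alpha},\qquad |u_2|+\big|\rd_1v_2-c_\alpha x_1^{-\alpha}g(0,x_2)\big|\le Cr^{\mu-\alpha},
\]
where $C=C_{\alpha,\mu}(\nrm{g}_{C^\mu}+\nrm{g}_{L^1})$.
\end{lemma}

\section{Local well-posedness}\label{sec:lwp}

We now prove Theorem \ref{thm:A}. Given $m,\tau>0$, call $g\in C([0,\tau];L^\infty(\HP))$ \emph{admissible} if $\sup_t\nrm{g(t)}_\alpha<\infty$ and $|\{g(t)\ne0\}|\le m$ for all $t$. Constants in this section depend only on $\alpha$ and $m$. We study the linear equation
\begin{equation}\label{eq:lin}
\rd_t\theta+u[g]\cdot\nabla\theta=0
\end{equation}
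and then find a fixed point of $g\mapsto\theta$.

\medskip
\noindent\textbf{1. A priori estimates}. Let $g$ be admissible and $u=u[g]$. By \eqref{eq:basic}, $u$ is continuous on $[0,\tau]\times\HP$. So is $\nabla u$, because in \eqref{eq:grad} the second term is continuous in $(t,x)$ and the first tends to $0$ locally uniformly as $r\to0$. Since $u$ and $u_1/x_1$ are bounded, no trajectory reaches infinity or the boundary, forward or backward in time. By the classical theory of $C^1$ vector fields \cite[Chapter V]{H}, the flow $\Phi_t$ of $u$ defines a $C^1$ diffeomorphism $(t,a)\mapsto(t,\Phi_t(a))$ of $[0,\tau]\times\HP$, and $\rd_tD\Phi_t=Du(t,\Phi_t)D\Phi_t$. In particular each $\Phi_t$ preserves area.

Let $\theta_0\in X^\beta_c$ with $|\{\theta_0\ne0\}|\le m$, and define $\theta(t):=\theta_0\circ\Phi_t^{-1}$. This function is locally Lipschitz in $[0,\tau]\times\HP$ and solves \eqref{eq:lin} almost everywhere. Both $\nrm{\theta(t)}_{L^\infty}$ and $|\{\theta(t)\ne0\}|$ are constant, and the support stays bounded.

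If $\theta_0$ is differentiable at $a$, then $\nabla\theta(t,\Phi_t(a))=D\Phi_t(a)^{-\top}\nabla\theta_0(a)$, and so $\frac{\mathrm d}{\mathrm dt}\rd_j\theta=-\rd_ju\cdot\nabla\theta$ along the trajectory of $a$. For $p:=w^{1-\beta}\rd_1\theta$ and $q:=\rd_2\theta$, this reads
\begin{equation}\label{eq:pq}
\begin{aligned}
\dot p&=\Big(\frac{(1-\beta)u_1}{x_1(1+x_1)}-\rd_1u_1\Big)p-w^{1-\alpha-\beta}\,(w^\alpha\rd_1u_2)\,q,\\
\dot q&=-w^{\beta-\alpha}\,(w^{\alpha-1}\rd_2u_1)\,p-(\rd_2u_2)\,q .
\end{aligned}
\end{equation}
The hypothesis $\alpha\le\beta\le1-\alpha$ says exactly that $w^{1-\alpha-\beta}\le1$ and $w^{\beta-\alpha}\le1$. Thus Lemma \ref{lem:key} gives
\begin{equation}\label{eq:pq2}
|\dot p|+|\dot q|\le C\nrm{\rd_2g}_{L^\infty}\max\{|p|,|q|\}+C\nrm{g}_\alpha|q| .
\end{equation}
Applying Gr\"onwall's inequality to $\max\{|p|,|q|\}$ on each such trajectory, we get
\begin{equation}\label{eq:apriori}
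\nrm{\theta(t)}_\beta\le\nrm{\theta_0}_\beta\exp\Big(C\int_0^t\nrm{g}_\alpha\ud s\Big).
\end{equation}
Integrating \eqref{eq:pq2} directly, we also get
\begin{equation}\label{eq:tame}
\nrm{\theta(t)}_\beta\le\nrm{\theta_0}_\beta+C\int_0^t\big(\nrm{\rd_2g}_{L^\infty}\nrm{\theta}_\beta+\nrm{g}_\alpha\nrm{\rd_2\theta}_{L^\infty}\big)\ud s .
\end{equation}
Both estimates hold with $\alpha$ in place of $\beta$ as well, since $X^\beta_c\subset X^\alpha_c$. By \eqref{eq:lin} and \eqref{eq:bilinear}, $\rd_t\theta$ is bounded. Hence $\theta\in\mathrm{Lip}([0,\tau];L^\infty)\cap L^\infty([0,\tau];X^\beta_c)$, and $\theta$ is admissible. Interpolation between $L^\infty$ and $C^\beta$ gives $\theta\in C([0,\tau];C^{\beta'})$ for $\beta'<\beta$.

\medskip
\noindent\textbf{2. Uniqueness}. Let $g,g'$ be admissible, and let $\theta,\theta'$ be any admissible, locally Lipschitz solutions of the corresponding equations \eqref{eq:lin}. Then
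\[
(\rd_t+u[g]\cdot\nabla)(\theta-\theta')=-u[g-g']\cdot\nabla\theta'\qquad\text{a.e.}
\]
In the $C^1$ coordinates $(t,a)$ given by the flow of $u[g]$, the operator on the left is $\rd_t$. Integrating in time and using \eqref{eq:bilinear}, with $2m$ in place of $m$, we find
\begin{equation}\label{eq:diff}
\nrm{(\theta-\theta')(t)}_{L^\infty}\le\nrm{(\theta-\theta')(0)}_{L^\infty}+C\int_0^t\nrm{\theta'}_\alpha\nrm{g-g'}_{L^\infty}\ud s .
\end{equation}
A solution of \eqref{eq:SQG} in $L^\infty([0,\tau];X^\alpha_c)$ has bounded time derivative by \eqref{eq:bilinear}. It is therefore locally Lipschitz, and admissible for some $m$. For two such solutions, \eqref{eq:diff} with $g=\theta$, $g'=\theta'$ and Gr\"onwall's inequality give
\[
\nrm{(\theta-\theta')(t)}_{L^\infty}\le\nrm{(\theta-\theta')(0)}_{L^\infty}\exp\Big(C\int_0^t\nrm{\theta'}_\alpha\ud s\Big).
\]
This proves uniqueness, together with Lipschitz dependence on the data in $L^\infty$. Taking $g=g'=\theta$ in \eqref{eq:diff} shows also that such a solution coincides with the function built in Step 1 from $g=\theta$. In particular it conserves $|\{\theta(t)\ne0\}|$.

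\medskip
\noindent\textbf{3. Existence}. Take $m=|\supp\theta_0|$. Fix one constant $C$ for which \eqref{eq:apriori}, \eqref{eq:tame} and \eqref{eq:diff} hold, and set
\[
c:=\frac1{4C},\qquad \tau:=\frac{c}{\nrm{\theta_0}_\alpha}\ge T .
\]
Let $\mathcal S$ be the set of admissible $g$ with $\nrm{g(t)}_\alpha\le2\nrm{\theta_0}_\alpha$ for all $t\in[0,\tau]$. It contains $0$, and it is closed in $C([0,\tau];L^\infty)$ by lower semicontinuity of $\nrm{\cdot}_\alpha$ and Fatou's lemma. By \eqref{eq:apriori} with $\beta=\alpha$, the map $g\mapsto\theta$ of Step 1 sends $\mathcal S$ into itself, since $e^{1/2}<2$. By \eqref{eq:diff}, it is a contraction with constant $\frac12$. Its fixed point solves \eqref{eq:SQG}, and has all the asserted regularity by Step 1.

\medskip
\noindent\textbf{4. Blow-up criterion}. Suppose that $T^*<\infty$. Step 3 uses $m$ only as a bound for $|\{\theta_0\ne0\}|$, which is conserved. So it can be restarted at any $t<T^*$ with the same $c$, and therefore $T^*-t\ge c/\nrm{\theta(t)}_\alpha$. Now apply Gr\"onwall's inequality to \eqref{eq:tame} with $g=\theta$ and $\beta=\alpha$. Since $2C\le1/c$ and $\nrm{\theta_0}_\alpha\le c/T$, we obtain
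\[
\frac{c}{T^*-t}\le\nrm{\theta(t)}_\alpha\le\frac cT\exp\Big(\frac1c\int_0^t\nrm{\rd_2\theta}_{L^\infty}\ud s\Big).
\]
This is \eqref{eq:BKM}. It rules out a bound $\nrm{\rd_2\theta(t)}_{L^\infty}\le c'/(T^*-t)$ near $T^*$ for any $c'<c$, which gives the last assertion of Theorem \ref{thm:A}. \qed

\section{Proof of illposedness}\label{sec:ill}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The hypothesis on $\gamma$ allows us to choose $\mu$ with $1-\gamma<\mu<\min\{\alpha,\gamma\}$. Put $\kappa:=\gamma+\mu-1>0$. Implicit constants below are independent of $t\in[0,\delta]$ and $r\in(0,\frac12)$.

\medskip
\noindent\underline{Step 1: The test function.} Let $b(t,x_2):=\theta(t,0,x_2)$, and let $b_r$ be its mollification in $x_2$ at scale $r$. Then
\begin{equation}\label{eq:moll}
|\theta-b_r|\lesssim r^\gamma\quad\text{for }0\le x_1\le2r,\qquad |\rd_2b_r|\lesssim r^{\gamma-1}.
\end{equation}
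Fix $\psi\in C^\infty_c(\R)$, and $\rho\in C^\infty_c((1,2))$ with $c_\alpha\int s^{-\alpha}\rho(s)\ud s=1$. We use \eqref{eq:weak} with
\[
\phi:=\rd_1\zeta,\qquad \zeta(x):=r^{\alpha-1}\rho(x_1/r)\psi(x_2).
\]
These functions are supported in $\{r<x_1<2r\}$ and satisfy
\begin{equation}\label{eq:test}
\nrm{\zeta}_{L^1}\lesssim r^\alpha,\qquad\nrm{\phi}_{L^1}+\nrm{\rd_2\phi}_{L^1}\lesssim r^{\alpha-1},\qquad\nrm{\rd_1\phi}_{L^1}\lesssim r^{\alpha-2}.
\end{equation}
Since $b_r$ does not depend on $x_1$, we have $\int\theta\phi\ud x=\int(\theta-b_r)\phi\ud x=O(r^{\gamma+\alpha-1})$ at every time. So the left side of \eqref{eq:weak} tends to $0$ as $r\to0$.

\medskip
\noindent\underline{Step 2: The nonlinear term.} Apply Lemma \ref{lem:shear} to $g=\theta(t)$. Together with \eqref{eq:test} it gives $\nrm{u\cdot\nabla\phi}_{L^1}\lesssim r^{\mu-1}$. Together with \eqref{eq:moll} and $\mu<\gamma$ it gives $\rd_1v_2=c_\alpha x_1^{-\alpha}b_r+O(r^{\mu-\alpha})$ in the strip. Hence
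\begin{align*}
\int\theta\,u\cdot\nabla\phi\ud x
&=\int b_r\,u\cdot\nabla\phi\ud x+O(r^\kappa)
 =-\int u_2\,\rd_2b_r\,\phi\ud x+O(r^\kappa)\\
&=-\int v_2\,\rd_2b_r\,\rd_1\zeta\ud x+O(r^\kappa)
 =\int\rd_1v_2\,\rd_2b_r\,\zeta\ud x+O(r^\kappa)\\
&=c_\alpha\int x_1^{-\alpha}\,b_r\,\rd_2b_r\,\zeta\ud x+O(r^\kappa)
 =-\frac12\int_\R b_r^2\,\psi'\ud x_2+O(r^\kappa).
\end{align*}
On each line we first replace one factor and then integrate by parts, using $\nabla\cdot u=0$ on the first line. The three replacements cost
\[
r^\gamma\, r^{\mu-1},\qquad r^{1+\mu-\alpha}\,r^{\gamma-1}\,r^{\alpha-1},\qquad r^{\mu-\alpha}\,r^{\gamma-1}\,r^\alpha,
\]
and each of these equals $r^\kappa$.

Letting $r\to0$ in \eqref{eq:weak}, we find $\int_0^\delta\!\int_\R b^2\psi'\ud x_2\ud t=0$ for every $\psi$. Thus $\int_0^\delta b(t,x_2)^2\ud t$ is independent of $x_2$. Each $\theta(t)$ is uniformly continuous and integrable, so $b(t,x_2)\to0$ as $|x_2|\to\infty$, and the constant is zero by dominated convergence. Since $b$ is continuous, $b\equiv0$.
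\end{proof}

\section{Proof of Lemma \ref{lem:shear}}\label{sec:shear}

\begin{proof}
We may assume $\nrm{g}_{C^\mu}+\nrm{g}_{L^1}=1$. Since $N_r$ is odd, \eqref{eq:scale} gives, for $x_1>r$,
\[
u(x)-v(x)=\int N_r(z)\big(g(x-z)-g(x)\big)\ud z=O(r^{1+\mu-\alpha}).
\]
It remains to estimate $v$. The kernel $F_r$ vanishes for $|z|<r/2$, and $|F_r(z)|\le\max\{|z|^{-2},1\}$. Therefore $|v|\lesssim\log(1/r)\lesssim r^{\mu-\alpha}$.

For $0\le x_1\le2r$ and $|z|\ge r/2$ we have $\bar g(x-z)=\sgn(x_1-z_1)\,g(0,x_2)+O(|z|^\mu)$ whenever $z_1\ne x_1$. Insert this in $\rd_1v=(\rd_1F_r)*\bar g$. Integrating the main term in $z_1$ and bounding the error by \eqref{eq:scale}, we get
\[
\rd_1v(x)=2g(0,x_2)\int_\R F_r(x_1,s)\ud s+O(r^{\mu-\alpha}),\qquad0\le x_1\le2r .
\]
The first component of $F_r(x_1,s)$ is odd in $s$, so $\rd_1v_1=O(r^{\mu-\alpha})$. As $v_1(0,x_2)=0$, it follows that $v_1=O(r^{1+\mu-\alpha})$ in the strip. For $x_1>r$, the second component of $F_r(x_1,s)$ equals $x_1(x_1^2+s^2)^{-1-\alpha/2}$, whose integral in $s$ is $\frac12c_\alpha x_1^{-\alpha}$. This gives the estimate for $\rd_1v_2$.
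\end{proof}

\begin{thebibliography}{9}

\bibitem{CET} P. Constantin, W. E, and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CN} P. Constantin and H. Q. Nguyen, \emph{Local and global strong solutions for SQG in bounded domains}, Phys. D \textbf{376/377} (2018), 195--203.

\bibitem{GP} F. Gancedo and N. Patel, \emph{On the local existence and blow-up for generalized SQG patches}, Ann. PDE \textbf{7} (2021), Paper No. 4.

\bibitem{H} P. Hartman, \emph{Ordinary differential equations}, 2nd ed., SIAM, Philadelphia, 2002.

\bibitem{JKM} I.-J. Jeong, J. Kim, and H. Miura, \emph{Wellposedness of inviscid SQG in the half-plane}, arXiv:2506.06601.

\bibitem{JKY} I.-J. Jeong, J. Kim, and Y. Yao, \emph{On well-posedness of $\alpha$-SQG equations in the half-plane}, Trans. Amer. Math. Soc. \textbf{378} (2025), 421--446. Statements and numbering are quoted from arXiv:2305.04300.

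\bibitem{KRYZ} A. Kiselev, L. Ryzhik, Y. Yao, and A. Zlato\v{s}, \emph{Finite time singularity for the modified SQG patch equation}, Ann. of Math. (2) \textbf{184} (2016), 909--948.

\bibitem{KYZ} A. Kiselev, Y. Yao, and A. Zlato\v{s}, \emph{Local regularity for the modified SQG patch equation}, Comm. Pure Appl. Math. \textbf{70} (2017), 1253--1315.

\bibitem{Z} A. Zlato\v{s}, \emph{Local regularity and finite time singularity for the generalized SQG equation on the half-plane}, arXiv:2305.02427. (The parameter $\alpha$ there is half of the one used here.)

\end{thebibliography}

\end{document}
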